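# The biquotient $G_2/\!/SU(2)$ is an exotic Stiefel manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovitch and Ziller listed the simply connected biquotients with singly generated rational cohomology. They left open whether two entries of their list, $G_2/\!/SU(2)$ and the unit tangent bundle $T^1S^6$, are diffeomorphic; Totaro raised the same question. We prove that $G_2/\!/SU(2)$ is diffeomorphic to $T^1S^6\,\#\,56\Sigma$, where $\Sigma$ is the Milnor generator of $\Theta_{11}\cong\mathbb Z/992$, and is not diffeomorphic to $T^1S^6$. This completes the diffeomorphism classification.

## 1. Introduction

A biquotient $G/\!/H$ is the quotient of a compact Lie group $G$ by a free two-sided action of a closed subgroup $H\subset G\times G$. We use the following notation.

- $V=T^1S^6$ is oriented as the boundary of the tangent disc bundle with intersection form $(+2)$.
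- $\Sigma$ is the homotopy $11$-sphere bounding a parallelizable manifold of signature $+8$. It generates $\Theta_{11}\cong\mathbb Z/992$ [KM].
- $M=G_2/\!/SU(2)$ is Eschenburg's biquotient [Es]. Here $SU(2)$ acts through the subgroup of index $3$ on one side and the subgroup of index $4$ on the other.

**Previous results.** Kapovitch and Ziller [KZ, Theorem A] proved that every compact simply connected biquotient with singly generated rational cohomology is diffeomorphic to a member of an explicit list. Totaro [To, Theorem 6.1] independently treated rational homology spheres. By [KZ, Theorem 3.1], the members of the list are pairwise non-diffeomorphic, with the possible exception of $M$ and $V$. For this pair, Kapovitch and Ziller used Wall's classification [Wa] to prove:

> **(KZ)** $M$ is diffeomorphic to the connected sum of $V$ with some homotopy $11$-sphere.

This leaves $992$ possibilities for $M$. They are distinguished by the Eells–Kuiper invariant $\mu$, which was left uncomputed in [KZ]. Totaro also records the question whether $M\cong V$, after his Theorem 6.1. I know of no later work that excludes any of the $992$ possibilities.

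**New results.**

**Theorem 1.** *With one of its orientations, $M$ is orientation-preservingly diffeomorphic to $V\#56\Sigma$, and*
$$\mu(M)=-\frac{449}{7936},\qquad\text{whereas}\qquad \mu(V)=-\frac1{7936}\quad\text{in }\mathbb Q/\mathbb Z .$$
*In particular, $M$ is homeomorphic but not diffeomorphic to $T^1S^6$.*

This gives the sharp form of [KZ, Theorem A]. Subscripts denote the index of a subgroup, and $\triangle$ denotes the Hopf action, as in [KZ].

**Theorem 2.** *A compact simply connected manifold of positive dimension with singly generated rational cohomology is diffeomorphic to a biquotient if and only if it is diffeomorphic to one of the following:*

* (a) $S^n$, $\mathbb{CP}^n$, $\mathbb{HP}^n$ $(n\ge2)$, $\mathbb{OP}^2$;
* (b) $T^1S^{2n}$ $(n\ge2)$, $SU(3)/SO(3)$, $Sp(2)/Sp(1)_{10}$, $G_2/SU(2)_3$, $G_2/SO(3)_4$, $G_2/SO(3)_{28}$;
* (c) $SO(2n+1)/(SO(2n-1)\times SO(2))$, $\triangle SO(2)\backslash T^1S^{2n}$, $\triangle SU(2)\backslash T^1S^{4n}$ (each for $n\ge2$), $G_2/U(2)_3$, $G_2/SO(4)$;
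* (d) the Gromoll–Meyer $7$-sphere, $T^1S^6\#56\Sigma$.

*No two entries are diffeomorphic. No two entries of* (a)–(c) *are homotopy equivalent.*

**Corollary 3.** *Of the $992$ pairwise non-diffeomorphic manifolds $V\#k\Sigma$, exactly those with $k=0$ and $k=56$ are biquotients. The manifold $V\#56\Sigma$ has a metric of nonnegative sectional curvature. It is diffeomorphic neither to a homogeneous space of a compact Lie group nor to a linear $S^5$-bundle over $S^6$.*

The exhaustiveness of the list and statement (KZ) are quoted from [KZ]. The new work is the computation of $\mu(M)$.

**Method.** The group $G_2$ has two commuting free $S^3$-actions, with quotients $V$ and $M$. This is the structure underlying the Gromoll–Meyer sphere [GM], studied in general by Sperança [Sp]. Each quotient inherits a circle action that fixes a $3$-sphere. From such an action we construct a spin coboundary, and we express $\mu$ through four rational numbers and a signature (§3). We compute these numbers for $V$ (§4) and transfer them to $M$ through $G_2$ (§5).

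Coboundaries obtained by closing off the mapping cylinder of an orbit map were used for semifree $S^3$-actions on homotopy spheres by Galaz-García [GG], generalizing work of Deng, Hu and Zhang [DHZ]. Our actions are not semifree, so the construction first gives an orbifold, which we then resolve.

## 2. The Eells–Kuiper invariant

Cohomology has rational coefficients unless stated otherwise. For a real vector bundle put $s_1=p_1$ and $s_2=p_1^2-2p_2$. These classes are additive. For a complex bundle they are the sums of the squares and of the fourth powers of the Chern roots.

Let $W$ be a compact oriented $12$-dimensional manifold or orbifold whose boundary is empty or a rational homology sphere. Then $H^j(W,\partial W)=H^j(W)$ for $2\le j\le10$, so products of classes in these degrees can be integrated over $W$. Write $\sigma$ for the signature and set
$$K(W)=\sigma(W)+\frac1{24}\int_W(s_1^3+2s_1s_2)=\sigma(W)-\frac1{24}\int_W(4p_1p_2-3p_1^3).$$
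For a closed manifold, $K=-3968\hat A$, and $\hat A$ is even if the manifold is spin. Hence, if a simply connected rational homology $11$-sphere $N$ bounds a spin manifold $W$, then
$$\kappa(N)=K(W)\in\mathbb Q/7936\,\mathbb Z$$
is an oriented diffeomorphism invariant. The Eells–Kuiper invariant [EK] is $\mu=-\kappa/7936$.

The invariant $\kappa$ is additive under connected sum and changes sign with the orientation. The defining coboundaries give
$$\kappa(V)=1,\qquad\kappa(\Sigma)=8. \tag{1}$$

## 3. A formula for circle actions

Let $C$ be the circle group, $\mathbb C_k$ its representation of weight $k$, and $R=\mathbb C_1^3\oplus\mathbb C_2$. On any $C$-space, let $L$ be the product bundle with fibre $\mathbb C_1$, and put $x=c_1(L)\in H_C^2$. Characteristic classes of equivariant bundles are taken in equivariant cohomology. The *dual class* of a cooriented invariant submanifold is the image of its equivariant Thom class.

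Let $N$ be a closed $2$-connected rational homology $11$-sphere with a smooth $C$-action. Assume:

**(H1)** The isotropy groups are $1$, $\mathbb Z_2$ and $C$. The fixed set is $F\cong S^3$, with normal representation $R$. The $5$-manifold $N^{\mathbb Z_2}$ is connected.

A *framing* is an equivariant isomorphism of the normal bundle of $F$ with $F\times R$. Framings exist, and their homotopy classes form a torsor over $\pi_3(U(3)\times U(1))=\mathbb Z$. Choose one and form the trace of the equivariant surgery on $F$:
$$N^+=N\times[0,1]\ \cup_{F\times D(R)\times1}\ D^4\times D(R),\qquad \partial N^+=N\sqcup N'.$$
The action on $N'$ has no fixed points. Let $\nu$ be the normal bundle of $(N^+)^{\mathbb Z_2}$ in $N^+$. Assume:

**(H2)** The bundle $\nu$ has an orientation extending that of $\mathbb C_1^3$ on the handle. Its restriction to $(N')^{\mathbb Z_2}$ has an invariant complex structure inducing this orientation.

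Then
$$Y=(N')^{\mathbb Z_2}/C$$
is a closed connected orientable $4$-manifold containing $D^4\times S(\mathbb C_2)/C=D^4$. Orient $Y$, and hence $D^4$. Let $u\in H_C^4(N^+)$ be the pullback of the positive integral generator under the collapse map $N^+\to D^4/S^3$. Then $u^2=0$ and $u[Y]=1$, where we use $H_C^*((N')^{\mathbb Z_2})=H^*(Y)$.

The space $N^+$ is equivariantly homotopy equivalent to $N\cup_FD^4$. So in degrees at most $10$, the classes $x^j$ and $ux^j$ form a basis of $H_C^*(N^+)$. Let $\eta$ be the dual class of $(N^+)^{\mathbb Z_2}$. Define rational numbers $\alpha,\beta,\gamma,\varepsilon$ by
$$s_1(TN^+)=7x^2+\alpha u,\quad s_2(TN^+)=19x^4+\beta ux^2,\quad \eta=x^3+\gamma ux,\quad \varepsilon=x^2[Y]. \tag{2}$$
The coefficients $7$, $19$ and $1$ are found by restricting to a point of $F$.

**Proposition 4.** *Under* (H1) *and* (H2), *$N$ bounds a spin manifold, and for one of the orientations of $N$,*
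$$\kappa(N)=31\,\sigma(Y)-\tfrac13\,(32\alpha-\beta+52\gamma+320\varepsilon).$$

*Proof.* **Step 1: an orbifold coboundary.** Let $D^2\subset\mathbb C_1$ be the unit disc, and put
$$X=(N^+\times S^1)\cup(N'\times D^2)\subset\partial(N^+\times D^2),\qquad Z=X/C.$$
The action on $X$ is free except along $X^{\mathbb Z_2}=(N')^{\mathbb Z_2}\times0$, where the isotropy group is $\mathbb Z_2$. Thus $Z$ is a $12$-orbifold with boundary $N$ and singular set $Y$, and $H^*(Z)=H_C^*(X)$. Its tangent bundle is stably $TN^+\oplus L$, so
$$s_1(Z)=8x^2+\alpha u,\qquad s_2(Z)=20x^4+\beta ux^2. \tag{3}$$

We have $X=X_0\cup\big(D^4\times S(R\oplus\mathbb C_1)\big)$, where $X_0$ is a copy of $N\times D^2$ with an open tube around $F\times0$ removed. Hence $Z$ contains $D^4\times\mathbb P$, where $\mathbb P$ is the weighted projective space $\mathbb P(1,1,1,1,2)$. Orient $Z$ by this product, using the complex orientation of $\mathbb P$. Then
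$$\int_Zux^4=\int_{\mathbb P}x^4=\tfrac12 .$$

Since $F\times0$ has codimension $10$, the ring $H_C^*(X_0)$ agrees with $\mathbb Q[x]$ in degrees at most $8$. The exact sequence of $(X,X_0)$ shows that $H^6(Z)$ has basis $x^3,ux$. The intersection form is nondegenerate and $(ux)^2=0$, so $\sigma(Z)=0$.

The dual class of $X^{\mathbb Z_2}$ in $X$ is $x\eta$. Therefore $\int_Zx\eta\,\omega=\frac12\omega[Y]$ for $\omega\in H^4(Z)$. The factor $\frac12$ comes from the isotropy, and its sign is checked on $\omega=u$. Taking $\omega=x^2$ gives $\int_Zx^6=\frac12(\varepsilon-\gamma)$. By (3),
$$s_1^3+2s_1s_2=832x^6+(232\alpha+16\beta)ux^4,$$
and so
$$K(Z)=\tfrac16\big(104(\varepsilon-\gamma)+29\alpha+2\beta\big). \tag{4}$$

**Step 2: a spin resolution.** By (H2), the normal bundle $\xi=\nu\oplus L$ of $X^{\mathbb Z_2}$ is an equivariant complex bundle of rank $4$. Since $SO(6)/U(3)$ is connected, we may assume that its complex structure is the standard one over $D^4\subset Y$.

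Over $Y$, the transition functions of $\xi$ are defined up to sign. So the $\mathbb{CP}^3$-bundle $\mathbb P(\xi)\to Y$ and the line bundle $\mathcal O(-2)\to\mathbb P(\xi)$ are well defined. The neighbourhood $D(\xi)/C$ of $Y$ in $Z$ has fibre $D^8/\pm1$. Replace it by the disc bundle $U$ of $\mathcal O(-2)$, which has the same boundary. The result is a smooth oriented manifold $W$ with $\partial W=N$.

We claim that $W$ is spin. The manifold $N^+\times D^2$ is $2$-connected, hence spin. The weights at a fixed point have even sum $1+1+1+2+1$, so the action lifts to the spin structure. Thus the free quotient $Z\setminus Y=W\setminus\mathbb P(\xi)$ is spin.

A spin structure extends across a connected codimension-two submanifold if it extends across one normal disc. We check this inside $D^4\times\widetilde{\mathbb P}\subset W$, where
$$\widetilde{\mathbb P}=\mathbb P(\mathcal O\oplus\mathcal O(-2))\longrightarrow\mathbb{CP}^3$$
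is the resolution of $\mathbb P$. The manifold $\widetilde{\mathbb P}$ is spin. The complement of its exceptional divisor is a line bundle over $\mathbb{CP}^3$, and so has only one spin structure. That structure therefore extends, which proves the claim.

**Step 3: the correction term.** By additivity of the signature and of Chern–Weil integrals,
$$K(W)=K(Z)-K(B),\qquad B=(D(\xi)/C)\cup(-U).$$
The closed orbifold $B$ is a bundle over $Y$ with fibre $\mathbb P$. Explicitly, $B=S(\xi\oplus\mathbb C)/(C\times U(1))$, where $C$ acts trivially on the summand $\mathbb C$, and $U(1)$ acts with weight $1$ on $\xi$ and weight $2$ on $\mathbb C$.

Let $\mathcal O(k)$ correspond to the weight $k$ of this $U(1)$, and put $z=c_1(\mathcal O(1))$. Stably,
$$TB=TY\oplus(\xi\otimes\mathcal O(1))\oplus\mathcal O(2).$$
Write $c_j=c_j(\xi)\in H^{2j}(Y)$, $\rho=c_1^2-2c_2$ and $y=p_1(Y)$. The ring $H^*(B)$ is free over $H^*(Y)$ on $1,z,\dots,z^4$, with the relation $z^5+c_1z^4+c_2z^3=0$. Hence, for $\omega\in H^4(Y)$,
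$$\int_Bz^4\omega=\tfrac12\omega[Y],\qquad\int_Bz^5c_1=-\tfrac12c_1^2[Y],\qquad\int_Bz^6=\tfrac14(c_1^2+\rho)[Y].$$
In $H^6(B)$, the line $zH^4(Y)$ is isotropic, with orthogonal complement $zH^4(Y)\oplus z^2H^2(Y)$. It follows that $\sigma(B)=\sigma(Y)$. Moreover,
$$s_1(B)=8z^2+2c_1z+\rho+y,\qquad s_2(B)=20z^4+4c_1z^3+6\rho z^2,$$
$$s_1^3+2s_1s_2=832z^6+528c_1z^5+(112c_1^2+328\rho+232y)z^4 .$$
The integral of the last class is $(372\rho+116y)[Y]$. Since $y[Y]=3\sigma(Y)$, we obtain
$$K(B)=\tfrac{31}2\big(\rho[Y]+\sigma(Y)\big).$$
Restricting (3) to $Y$ gives $\rho[Y]+3\sigma(Y)=8\varepsilon+\alpha$. So $K(B)=\frac{31}2(8\varepsilon+\alpha-2\sigma(Y))$. Subtracting this from (4) proves the formula. ∎

## 4. Two actions on $G_2$, and the data of $V$

Write the octonions as $\mathbb O=\mathbb H\oplus\mathbb H\ell$. The standard subgroup $SO(4)\subset G_2=\operatorname{Aut}\mathbb O$ is the image of the homomorphism
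$$\iota:S^3\times S^3\to G_2,\qquad \iota(p,q)(h+h'\ell)=qh\bar q+(ph'\bar q)\ell .$$
The subgroups $\iota(p,1)$, $\iota(1,q)$ and $\iota(q,q)$ have indices $1$, $3$ and $4$. Let $S^3\times S^3$ act on $P=G_2$ by
$$(p,q)\cdot g=\iota(q,q)\,g\,\iota(p,q)^{-1}.$$

The first factor acts freely. The map $g\mapsto(g(j),g(k))$ identifies its quotient with the space $V$ of orthonormal pairs in $\operatorname{Im}\mathbb O$. The action of the second factor is Eschenburg's free action, with quotient $M$. (Inversion in $G_2$ exchanges the two sides.) We thus have two principal $S^3$-bundles
$$V\xleftarrow{\ \pi_V\ }P\xrightarrow{\ \pi_M\ }M.$$
Both $V$ and, by (KZ), $M$ are $4$-connected rational homology spheres.

Let $U(1)=\{e^{i\theta}\}\subset S^3$ and $\mathbb T=U(1)\times U(1)$. The element $(-1,-1)$ acts trivially on $P$. So $\mathbb T$ induces an action of $C$ on $M$ with parameter $t=p^2$, and on $V$ with parameter $t=q^2$.

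Let $L_e$ and $L_f$ be the product line bundles with characters $p^2$ and $q^2$, and let $e$ and $f$ be their first Chern classes. The pair $(L,x)$ of §3 is $(L_e,e)$ for $M$ and $(L_f,f)$ for $V$.

Decompose $\operatorname{Im}\mathbb O\otimes\mathbb C=E_-\oplus E_0\oplus E_+$, where $\iota(q,q)$ acts by $q^{-2},1,q^2$ for $q\in U(1)$. The plane $E_-$ has basis $v=j+\sqrt{-1}\,k$ and $v\ell$. For $(p,q)\in\mathbb T$,
$$\iota(p,q)v=q^{-2}v,\qquad\iota(p,q)(v\ell)=(pq)^{-1}v\ell. \tag{5}$$
The map $g\mapsto g(v)$ identifies $V$ with the space of real rays of null vectors. In suitable coordinates $a,c,b$ on $E_-,E_0,E_+$, we get equivariantly
$$V=\{(a,c,b)\in(\mathbb C_0^2\oplus\mathbb C_1^3\oplus\mathbb C_2^2)\setminus0:\ a\cdot b+c\cdot c=0\}/\mathbb R_{>0},$$
where the dot product is complex bilinear. The fixed set is $F=\{b=c=0\}\cong S^3$. We have $V^{\mathbb Z_2}=\{c=0\}$, and the action is free elsewhere.

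On $\{a\ne0\}$, normalize $|a|=1$ and write
$$b=-(c\cdot c)\bar a+wa^\perp,\qquad a^\perp=(-a_2,a_1).$$
The coordinates $(a,c,w)$ identify this open set with $F\times R$. We use this framing and its unit tube.

**Lemma 5.** *The action on $V$ satisfies* (H1) *and* (H2). *The group $H_2(Y)$ is spanned by the sphere $J=\{a=c=0\}/C$, and $Y$ can be oriented so that $\sigma(Y)=1$. With this orientation,*
$$\nu_V\cong3L_f,\qquad\eta_V=f^3,\qquad f^2[Y]=\tfrac14,$$
$$s_1(TV^+)=7f^2+2u,\qquad s_2(TV^+)=19f^4+48uf^2 .$$

*Proof.* On $V^{\mathbb Z_2}\setminus F$, normalize $|b|=1$ and write $a=\zeta b^\perp$. This identifies $V^{\mathbb Z_2}\setminus F$ with $S(\mathbb C_2^2)\times\mathbb C_{-2}$. In particular, (H1) holds. Also, $Y$ is the union of $D^4$ and a disc bundle of Euler number $\pm1$ over $J$. Orient $Y$ so that $J\cdot J=1$. The bundle $L_f^2$ descends to a line bundle of degree $\pm1$ on $J$, so $f^2[Y]=\frac14$.

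Choose a smooth invariant normalization of the rays that agrees with $|a|=1$ on the tube. Then $c$ is an equivariant map $V\to\mathbb C_1^3$, and it extends over the handle by projection. The extension vanishes transversally, exactly on $(V^+)^{\mathbb Z_2}$. This gives $\nu_V\cong3L_f$, $\eta_V=f^3$ and (H2).

For the tangent bundle, regard $V\times[0,1]$ as a shell in the null cone with inner boundary $V\times1$. Regard $D^4$ as the unit disc in the $a$-space $\mathbb C^2$. Over the shell, the differential of the quadratic form gives
$$TV^+\oplus L_f^2\cong\mathbb C^2\oplus3L_f\oplus(\mathbb C^2\otimes L_f^2).$$
Over the handle, the product structure gives a trivialization of the same form. Along $F$, the differential of the quadratic form is $a\cdot db$. So the two trivializations agree there in weights $0$ and $1$, and differ in weight $2$ by the matrix $(\bar a,a^\perp)$. This matrix defines a diffeomorphism $F\to SU(2)$. Consequently
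$$TV^+\oplus L_f^2\cong\mathbb C^2\oplus3L_f\oplus(\mathcal E\otimes L_f^2), \tag{6}$$
where $\mathcal E$ is pulled back from $D^4/S^3$ and $\operatorname{ch}\mathcal E=2+\delta u$ with $\delta=\pm1$. It follows that
$$s_1(TV^+)=7f^2+2\delta u,\qquad s_2(TV^+)=19f^4+48\delta uf^2 .$$
To find $\delta$, restrict (6) to $(V')^{\mathbb Z_2}$ and take the $\mathbb Z_2$-invariant part. This gives $p_1(Y)=4f^2+2\delta u$. The signature theorem now reads $3=1+2\delta$, so $\delta=1$. ∎

## 5. The data of $M$

### 5.1. Fixed sets

Let $\Delta\subset\mathbb T$ be the diagonal circle, and let $\tau=(i,i)\in\Delta$.

**Lemma 6.** *For $N=V$ and $N=M$, the map $\pi_N$ restricts to principal circle bundles $P^\Delta\to N^C$ and $P^\tau\to N^{\mathbb Z_2}$. The action on $M$ satisfies* (H1).

*Proof.* Both factors of $S^3\times S^3$ act freely, so every stabilizer projects injectively to both factors.

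Suppose that a subgroup $\Gamma\subset U(1)$ of the factor acting on $N$ fixes $\pi_N(g)$. Then $g$ is fixed by the graph of an injective homomorphism $\Gamma\to S^3$. Moving $g$ in its fibre conjugates this homomorphism. For $\Gamma=U(1)$ or $\Gamma=\langle i\rangle$, every injective homomorphism is conjugate to the inclusion, whose centralizer is $U(1)$. This proves the first assertion. It follows that $M^C=P^\Delta/\mathbb T=F$ and that $M^{\mathbb Z_2}$ is connected.

Now let $p\in U(1)$ with $p^4\ne1$ fix $\pi_M(g)$. After moving $g$ in its fibre, we have $(p,q)g=g$ for some $q\in U(1)$ of the same order as $p$. Then $\pi_V(g)\in F$. So $g$ is fixed by all $(\psi(r),r)$, $r\in U(1)$, for an injective homomorphism $\psi$ with $\psi(q)=p$. The image of $\psi$ is a circle containing $p\ne\pm1$, so it is $U(1)$. Hence $\pi_M(g)$ is a fixed point. The only isotropy groups on $M$ are therefore $1$, $\mathbb Z_2$ and $C$.

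Finally, invariant connections give
$$\pi_M^*TM\oplus L_f\oplus\mathbb R\cong TP\cong\pi_V^*TV\oplus L_e\oplus\mathbb R .$$
Restricting to a point of $P^\Delta$ shows that the normal representation of $F$ in $M$ is $R$. ∎

### 5.2. A common surgery

Choose a section of the circle bundle $P^\Delta\to F=S^3$, so that $P^\Delta=F\times\mathbb T/\Delta$. A framing of $F$ in $N$, together with the vertical summand $\mathbb C_1$ of $\pi_N$, gives a $\Delta$-equivariant trivialization of the normal bundle of $P^\Delta$ along this section. Its fibre is $R\oplus\mathbb C_1$. Since $\pi_3U(3)\to\pi_3U(4)$ is an isomorphism, this construction is a bijection on homotopy classes.

*We give $F\subset M$ the framing that induces the same class of trivializations as the chosen framing of $F\subset V$.*

Transport the section radially with an invariant connection. Over the tube in $N$, the bundle $P$ becomes $F\times D(R)\times S^3$. The structure group acts by left multiplication on $S^3$, and $r\in U(1)$ in the other factor acts by
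$$(a,w,h)\mapsto(a,\,r^2\cdot w,\,hr^{-1}).$$
Attaching $D^4\times D(R)\times S^3$ to $P\times[0,1]$ therefore extends $\pi_N$ to an equivariant principal bundle $P_N\to N^+$.

Let $O\subset S^3$ be a small closed $\mathbb T$-invariant tube around $U(1)$. The codimension-zero submanifold
$$P\times[0,1]\ \cup\ D^4\times D(R)\times O\ \subset\ P_N$$
is the trace of the $\mathbb T$-equivariant surgery on $P^\Delta$ with the induced trivialization. The two trivializations are homotopic. By uniqueness of equivariant tubular neighbourhoods and isotopy extension [Br, Chapter VI], the traces for $N=V$ and $N=M$ are $\mathbb T$-diffeomorphic. The diffeomorphism can be chosen to be the identity on $P\times0$ and to preserve the $D^4$-coordinate on the handle.

Call the common trace $P^+$. It has equivariant maps to $M^+$ and $V^+$. Omitting pullbacks from the notation, we have
$$TM^+\oplus L_f\oplus\mathbb R\cong TP^+\cong TV^+\oplus L_e\oplus\mathbb R. \tag{7}$$

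On the handle, $\tau$ acts on $S^3$ by conjugation by $i$, with fixed set $U(1)\subset O$. So $Q=(P^+)^\tau=(P_N)^\tau$ is a principal circle bundle over $(N^+)^{\mathbb Z_2}$, for both choices of $N$. Let $Q'$ be its boundary component over $N'$. Then the $4$-manifold $Y$ is the same for $M$ and $V$, namely
$$Y=Q'/\mathbb T .$$
We keep the orientation of Lemma 5. The two classes $u$ then pull back to the same class on $P^+$.

**Lemma 7.** *The action on $M$ satisfies* (H2).

*Proof.* Taking the $(-1)$-eigenbundles of $\tau$ in (7) gives
$$\nu_M\oplus L_f\cong3L_f\oplus L_e\quad\text{over }Q .$$
Since $Q\to(M^+)^{\mathbb Z_2}$ has connected fibres, $\nu_M$ is orientable. Orient it as in (H2). At a point of $P^\Delta$, all summands have weight one, so the isomorphism is complex linear there. As $Q$ is connected, the isomorphism preserves orientation everywhere.

On $Q'$, the torus has constant isotropy group $\langle\tau\rangle$, and $\tau$ acts by $-1$ on all these bundles. Equivariant real monomorphisms $L_f\to3L_f\oplus L_e$ over $Q'$ are thus the sections of a bundle over $Y$. Its fibre is the space of $2$-frames in $\mathbb R^8$, which is $5$-connected. Since $\dim Y=4$, any two sections are homotopic.

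Comparing the cokernel of the given monomorphism with that of a standard inclusion, we get $\nu_M\cong2L_f\oplus L_e$ as oriented $\mathbb T$-bundles over $Q'$. This invariant complex structure descends to $(M')^{\mathbb Z_2}$. ∎

### 5.3. The four numbers

For the rest of this section, $\alpha,\beta,\gamma,\varepsilon$ are the numbers (2) for $M$.

**Lemma 8.** *In $H^2(Y)$ we have $e=-7f$. Hence $\varepsilon=\frac{49}4$.*

*Proof.* Let $\widetilde J\subset P^\tau$ be the preimage of the $3$-sphere $\{a=c=0\}\subset V$. It misses the surgery tube, so we may regard it as a subset of $Q'$, with $\widetilde J/\mathbb T=J$.

The sets $P^\Delta$ and $P^\tau$ are the centralizers in $G_2$ of $\iota(\Delta)$ and of the involution $\iota(i,i)$. Conjugation by $n=\iota(j,j)$ inverts $\iota(\Delta)$. So $n$ commutes with $\iota(i,i)$ and interchanges $E_-$ and $E_+$.

Thus every $g\in P^\Delta n$ lies in $P^\tau$ and maps $E_-$ onto $E_+$. In particular $g(v)\in E_+$, so $P^\Delta n\subset\widetilde J$. Both $P^\Delta$ and $\widetilde J$ are circle bundles over $3$-spheres, hence closed connected $4$-manifolds. Therefore $P^\Delta n=\widetilde J$.

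It follows that $d(g)=\det(g:E_-\to E_+)$, computed in fixed bases, is a nowhere zero function on $\widetilde J$. By (5),
$$d((p,q)\cdot g)=q^4\cdot d(g)\cdot pq^3=pq^7\,d(g).$$
The line bundle with character $pq^7$ is therefore equivariantly trivial on $\widetilde J$. Hence $(e+7f)[J]=0$, and $J$ spans $H_2(Y)$. ∎

**Lemma 9.** *In $H_{\mathbb T}^*(P^+)$ we have*
$$eu=fu,\qquad ue^2\ne0,\qquad e^2-f^2=12u .$$
*Moreover, $\alpha=-70$ and $\beta=-384$.*

*Proof.* Apply the Leray–Hirsch theorem to the $S^2$-bundle $P/(1\times U(1))\to M$. It shows that $H_{\mathbb T}^*(P)$ is free over $H_C^*(M)$ on $1,f$. In particular, $H_{\mathbb T}^*(P)$ vanishes in odd degrees below $11$. By excision,
$$H_{\mathbb T}^*(P^+,P)=u\cdot H^*(B\Delta)=u\cdot\mathbb Q[e,f]/(e-f).$$
This module therefore injects into $H_{\mathbb T}^*(P^+)$ in degrees at most $10$, which proves the first two assertions.

On $P$, the class $f^2$ is the pullback of $p_1$ of the adjoint bundle of $\pi_M$. It thus comes from $H_C^4(M)=\mathbb Qe^2$. Restriction to an orbit in $P^\Delta$ shows that $f^2=e^2$ on $P$. So $e^2-f^2=mu$ on $P^+$ for some $m\in\mathbb Q$. Evaluating on $Y$ gives $m=\frac{49}4-\frac14=12$. Consequently $e^4-f^4=24ue^2$.

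Now (7) and Lemma 5 give
$$7e^2+\alpha u+f^2=7f^2+2u+e^2,$$
$$19e^4+\beta ue^2+f^4=19f^4+48uf^2+e^4 .$$
Hence $\alpha=2-6\cdot12=-70$ and $\beta=48-18\cdot24=-384$. ∎

**Lemma 10.** *In $H_{\mathbb T}^8(P^+)$ we have $f\eta_M=e\eta_V$. Hence $\gamma=-12$.*

*Proof.* The preimage of $(M^+)^{\mathbb Z_2}$ in $P_M$ has dual class $\eta_M$. On this preimage, define $\varphi(g)\in S^3$ by
$$(i,\varphi(g))\cdot g=g.$$
Since $(-1,-1)$ acts trivially, $\varphi(g)^2=-1$. So $\varphi$ takes values in $S^2\subset\operatorname{Im}\mathbb H$. For $p\in U(1)$ and $q\in S^3$ we have $\varphi((p,q)g)=q\varphi(g)\bar q$, so $\varphi$ is a submersion onto $S^2$.

The $(j,k)$-component of $\varphi$ is therefore an equivariant section of $L_f$ that is transverse to zero. Its zero set is the disjoint union of the fixed sets of $(i,i)$ and $(i,-i)$. In $P^+$ these fixed sets are
$$Q\qquad\text{and}\qquad\bar Q=\big((1,j)\cdot P^\tau\big)\times[0,1].$$
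Indeed, on the handle of $P_M$, a fixed point of $(i,-i)$ has its $S^3$-coordinate in $U(1)j$, which misses $O$. Both $Q$ and $\bar Q$ are connected. With the induced coorientations, their dual classes $\theta,\bar\theta$ satisfy
$$f\eta_M=\theta+\bar\theta .$$

The element $(-i,i)$ acts as $(i,-i)$. So the same argument with the two factors exchanged gives
$$e\eta_V=\pm\theta\pm\bar\theta .$$
We determine the signs by restricting to two orbits in $P\times0$, where $u=0$, $\eta_M=e^3$ and $\eta_V=f^3$.

- On an orbit in $P^\Delta$ we have $\bar\theta=0$ and $f=e$. So $f\eta_M=e\eta_V=e^4\ne0$.
- On an orbit in $(1,j)\cdot P^\Delta$ we have $\theta=0$ and $f=-e$. So $f\eta_M=e\eta_V=-e^4\ne0$.

Both signs are therefore positive. Finally, by Lemma 9,
$$0=f(e^3+\gamma ue)-ef^3=ef(e^2-f^2)+\gamma ue^2=(12+\gamma)\,ue^2 ,$$
and so $\gamma=-12$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** By Lemmas 5–7, Proposition 4 applies to both $V$ and $M$, with $\sigma(Y)=1$. Lemmas 5 and 8–10 give:

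| | $\alpha$ | $\beta$ | $\gamma$ | $\varepsilon$ | $32\alpha-\beta+52\gamma+320\varepsilon$ | $\kappa$ |
|---|---|---|---|---|---|---|
| $V$ | $2$ | $48$ | $0$ | $1/4$ | $96$ | $-1$ |
| $M$ | $-70$ | $-384$ | $-12$ | $49/4$ | $1440$ | $-449$ |

The orientations here are those supplied by Proposition 4. The first row recovers (1) up to orientation, which is an independent check on the formula.

Orient $M$ so that $\kappa(M)=449$. By (KZ), there is an oriented diffeomorphism $M\cong(\pm V)\#k\Sigma$ for some $k$. By (1),
$$449\equiv\pm1+8k\pmod{7936}.$$
Reduction modulo $8$ forces the plus sign, and then $k\equiv56\pmod{992}$. Since $449\not\equiv\pm1\pmod{7936}$, no diffeomorphism $M\to V$ exists, whether orientation preserving or reversing. ∎

**Proof of Theorem 2.** The list is that of [KZ, Theorem A], in the corrected version that includes $G_2/U(2)_3$, with $M$ identified by Theorem 1. It remains to distinguish the entries.

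We first show that the entries of (a)–(c) have distinct homotopy types. Only entries with the same rational cohomology need to be compared.

*Rational spheres.* The space $T^1S^{2n}$ is $(2n-2)$-connected with $\pi_{2n-1}=\mathbb Z_2$. The space $SU(3)/SO(3)$ has $\pi_2=\mathbb Z_2$. The other four entries of (b) have $\pi_3$ of orders $10$, $3$, $4$ and $28$. Together with the dimension, this separates them from each other and from the spheres.

*Rational complex projective spaces.* The $2$-connected cover of $\mathbb{CP}^{2n-1}$ is $S^{4n-1}$, and that of $G_2/U(2)_3$ is $G_2/SU(2)_3$. For the first two families in (c), it is $T^1S^{2n}$. These covers have just been distinguished.

The two families themselves are separated by the homotopy invariant $w_2$. The first is the complex quadric, whose first Chern class is $2n-1$ times a generator, so it is not spin. The stable tangent bundle of the second is a sum of $2n$ copies of a complex line bundle [KZ, §3], so it is spin.

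*Rational quaternionic projective spaces.* The space $G_2/SO(4)$ has $\pi_2=\mathbb Z_2$, unlike $\mathbb{HP}^2$. In the integral cohomology of $\triangle SU(2)\backslash T^1S^{4n}$, the $n$-th power of the degree-four generator is twice a generator [KZ, §3], unlike in $\mathbb{HP}^{2n-1}$.

The entries of (d) are homeomorphic to $S^7$ and $T^1S^6$ respectively, so these are the only other entries to which they could be diffeomorphic. The first possibility is excluded by [GM], and the second by Theorem 1. ∎

**Proof of Corollary 3.** The congruence $1+8k\equiv\pm(1+8k')\pmod{7936}$ forces $k\equiv k'\pmod{992}$. So the $992$ manifolds are pairwise non-diffeomorphic, and Theorem 2 says which of them are biquotients. A bi-invariant metric on $G_2$ induces a metric of nonnegative sectional curvature on $M$.

The simply connected homogeneous rational homology spheres are the spheres and the entries of (b); see the list following [To, Theorem 6.1]. By Theorem 2, $M$ is not among them.

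A linear $S^5$-bundle over $S^6$ that is a rational homology sphere bounds a spin disc bundle with signature $\pm1$ and vanishing Pontryagin classes. It therefore has $\kappa=\pm1$ and is not diffeomorphic to $M$. ∎
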